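\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\D}{\mathrm{D}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}_2}
\newcommand{\Wu}{W_{\mathrm r}^{\mathrm u}(\gamma_-^E)}
\newcommand{\Ws}{W_{\ell}^{\mathrm s}(\gamma_+^E)}
\newcommand{\Wc}{W^{\mathrm c}}
\newcommand{\Wcs}{W^{\mathrm{cs}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Heteroclinic Orbits and Monodromy in Two-Degree-of-Freedom Hamiltonian Systems with Saddle-Centers: A Short Proof}
\author{Claude}
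\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two-degree-of-freedom Hamiltonian systems in which two saddle-centers are joined by a heteroclinic orbit on an invariant plane. Yagasaki and Yamanaka related the intersections of the stable and unstable manifolds of the nearby periodic orbits to the monodromy matrices that obstruct integrability. We give a short proof of their two main theorems that uses neither Melnikov functions nor scattering matrices. On the center-stable and center-unstable manifolds the Hamiltonian is extremal along the heteroclinic orbit, so its Hessians there are preserved by the linearized flow. These Hessians define two ellipses, which approximate the invariant manifolds on a section, and their exponentials give the monodromy matrices. The theorems follow by comparing the ellipses. As an illustration we obtain an elementary criterion for heteroclinic cycles in a system with a quartic potential.

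\medskip\noindent
\emph{Key words:} heteroclinic orbit; saddle-center; monodromy; nonintegrability

\noindent
\emph{2020 Mathematics Subject Classification:} 37J30; 34C28; 37C29
\end{abstract}

\section{Introduction}\label{sec:1}

Since Poincar\'e, the splitting of invariant manifolds has been studied together with the absence of first integrals in Hamiltonian systems (see, e.g., \cite{M73}). The former is a property of the real flow, whereas the latter is often detected in the complex domain, through the monodromy or the differential Galois group of a variational equation \cite{MR01}. Near saddle-centers the two can be compared directly. This was done for homoclinic orbits by Morales-Ruiz and Peris \cite{MP99} and Yagasaki \cite{Y03}, and for heteroclinic orbits by Yagasaki and Yamanaka \cite{YY19}. Our purpose is to give a simpler proof of the main theorems of \cite{YY19}.

Specifically, let $H\colon\Rset^2\times\Rset^2\to\Rset$ be analytic, and consider
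\begin{equation}\label{eq:sys}
\dot x=J\D_xH(x,y),\qquad \dot y=J\D_yH(x,y),\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
Write $S(x)=\D_y^2H(x,0)$. The assumptions of \cite{YY19} are as follows.
\begin{itemize}
\item[(A1)] $\D_yH(x,0)=0$ for all $x$, so that the plane $y=0$ is invariant.
\item[(A2)] There are equilibria $p_\pm=(x_\pm,0)$ at which $J\D_x^2H$ has eigenvalues $\lambda_\pm$, $-\lambda_\pm$ and $J\D_y^2H$ has eigenvalues $\ii\omega_\pm$, $-\ii\omega_\pm$, where $\lambda_\pm,\omega_\pm>0$.
\item[(A3)] A nonconstant solution $z^\h(t)=(x^\h(t),0)$ tends to $p_\pm$ as $t\to\pm\infty$.
\end{itemize}
The homoclinic case $p_+=p_-$ is allowed. The matrices $S_\pm=S(x_\pm)$ have determinants $\omega_\pm^2$ and are therefore definite. Each saddle-center is surrounded by a family of Lyapunov periodic orbits, and the two families have energies in common precisely under the remaining assumption.
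\begin{itemize}
\item[(A4)] The matrices $S_+$ and $S_-$ are both positive definite or both negative definite.
\end{itemize}

Yagasaki \cite{Y00} for homoclinic orbits, and Sakajo and Yagasaki \cite{SY08} for heteroclinic ones, constructed a Melnikov function from the scattering matrix of the normal variational equation (NVE)
\begin{equation}\label{eq:nve}
\dot\eta=JS(x^\h(t))\eta,\qquad\eta\in\Rset^2.
\end{equation}
Its simple zeros give transverse connections between the periodic orbits. On the complex side, the NVE has monodromy matrices $M_\pm$ at the two equilibria, and these must commute if \eqref{eq:sys} is real-meromorphically integrable \cite{YY17}. The link established in \cite{YY19} is the following.
\begin{itemize}
\item When $\omega_+=\omega_-$, noncommuting monodromy matrices force transverse heteroclinic orbits between small periodic orbits of equal energy.
\item When $\omega_+\ne\omega_-$, the stable and unstable manifolds cross transversely, touch quadratically or are disjoint. They are disjoint if $\omega_+/\lambda_+=\omega_-/\lambda_-$ and $M_+=M_-^{-1}$.
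\end{itemize}
The proof in \cite{YY19} takes the Melnikov theorem of \cite[Appendix~A]{SY08} and the existence of the scattering matrix as inputs. It expresses the determinant and the trace of the Melnikov quadratic form through the entries of that matrix, and compares the result with the entries of $M_\pm$.

We replace these steps by one observation. In the positive definite case, the restriction of $H$ to the center-stable manifold of $p_+$ is \emph{minimal} along $z^\h$. Its Hessian is thus a quadratic first integral $Q_+$ of the NVE, and the center-unstable manifold of $p_-$ gives a second one, $Q_-$. We show that
\[
\det Q_\pm=\omega_\pm^2,\qquad M_\pm=\exp\Big({\mp}\frac{2\pi\ii}{\lambda_\pm}JQ_\pm\Big),
\]
and that the invariant manifolds cut a section in curves which, after rescaling, are $C^2$-close to the ellipses $\frac12y\cdot Q_\pm y=1$. Each assertion of \cite{YY19} then takes a few lines. No Melnikov theorem is assumed: besides elementary facts on differential equations, we use only the center manifold theorem with its reduction principle. The same argument supplies the $C^2$ estimate that the assertion on quadratic tangencies requires.

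Several ingredients are not new. The comparison of two ellipses of equal area, which gives four homoclinic orbits to each periodic orbit, goes back to Lerman \cite{L91}; see also \cite{BGS03,MHO92}. Giles, Lamb and Turaev \cite{GLT16} computed the Hessian of the splitting of the center-stable and center-unstable manifolds along a homoclinic loop, by a Lyapunov--Schmidt reduction and in terms of the scattering matrix. Scattering was related to analytic continuation in \cite{G94,MP99,Y03}, and our formula for $M_\pm$ is an intrinsic form of \cite[Lemma~3.7]{YY19}. What we add is the direct construction of $Q_\pm$ from the minimum property, and its use for both the real and the complex half of the problem.

Section~\ref{sec:2} recalls the invariant manifolds and the monodromy matrices. The main theorems are stated and proved in Section~\ref{sec:3}, and the example of \cite{YY19} is revisited in Section~\ref{sec:4}.

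\section{Previous results}\label{sec:2}

We assume (A1)--(A4) throughout and normalize so that
\[
H(p_+)=H(p_-)=0\qquad\text{and}\qquad S_\pm\ \text{are positive definite}.
\]
No generality is lost. Indeed, $H(p_+)=H(p_-)$ by (A3). Moreover, the reflection $\kappa(x_1,x_2,y_1,y_2)=(x_1,-x_2,y_1,-y_2)$ conjugates the flow of $H$ to that of $-H\circ\kappa$, and it interchanges the two cases of (A4).

Let $\varphi_t$ be the flow of \eqref{eq:sys}, and let $\Psi(t)$ be the fundamental matrix of \eqref{eq:nve} with $\Psi(0)=\id$. Since $\D_x\D_yH(x,0)=0$ by (A1), and since $\tr JS(x)=0$, we have
\begin{equation}\label{eq:lin}
\D\varphi_t(z^\h(0))(0,\eta)=(0,\Psi(t)\eta),\qquad \det\Psi(t)=1,\qquad \Psi(t)^{-1}J=J\Psi(t)^\T.
\end{equation}
The subspace $\{0\}\times\Rset^2$ is called the $y$-plane.

\subsection{Invariant manifolds}\label{sec:2.1}

We need the following classical theorem \cite{K67a,K67b}; see also \cite[Chapter~2]{C81} and \cite[Chapter~5]{SSTC98}.

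\begin{Theorem}\label{thm:cm}
Let $p$ be an equilibrium of a smooth vector field, and let $2\le r<\infty$. There are locally invariant $C^r$ manifolds $\Wc\subset\Wcs$, tangent at $p$ to the center subspace and to the sum of the center and stable subspaces, respectively, and a neighborhood $N$ of $p$ with the following properties.
\begin{enumerate}
\item[(i)] Every forward orbit contained in $N$ lies in $\Wcs$, and every full orbit contained in $N$ lies in $\Wc$.
\item[(ii)] If $p$ is Lyapunov stable within $\Wc$, then it is Lyapunov stable within $\Wcs$, and every solution in $\Wcs$ starting near $p$ is asymptotic to a solution in $\Wc$ as $t\to+\infty$.
\end{enumerate}
\end{Theorem}

At $p_+$ the center subspace is the $y$-plane, so $H|_{\Wc}$ has a nondegenerate minimum with Hessian $S_+$. Its level curves $H=E$, for small $E>0$, are the Lyapunov periodic orbits, which we denote by $\gamma_+^E$. In particular $p_+$ is stable within $\Wc$. By (ii) we may shrink $\Wcs$ to a forward invariant open neighborhood of $p_+$ in $\Wcs$, in which every orbit tends to $p_+$ or to some $\gamma_+^E$. By (i) it contains $z^\h(T)$ for some $T>0$. The set $W_+=\varphi_T^{-1}(\Wcs)$ then has two properties.
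\begin{itemize}
\item[(W1)] It is a forward invariant three-dimensional $C^2$ submanifold containing $p_+$ and $z^\h(t)$ for $t\ge0$, and its tangent space at $p_+$ contains the $y$-plane.
\item[(W2)] $H\ge0$ on $W_+$, and its points of energy $E>0$ lie on the stable manifold of $\gamma_+^E$.
\end{itemize}
Reversing time at $p_-$ gives periodic orbits $\gamma_-^E$ and a backward invariant manifold $W_-$ with the corresponding properties.

Let $\Sigma$ be a small neighborhood of $z^\h(0)$ in the hyperplane orthogonal to $\dot z^\h(0)$. This hyperplane is spanned by the $y$-plane and the gradient of $H$ at $z^\h(0)$, so $(H,y)$ are coordinates on $\Sigma$. Set
\[
C_\pm^E=W_\pm\cap\Sigma\cap H^{-1}(E).
\]
By (i), $C_+^E$ contains every point of $\Sigma$ of energy $E$ whose orbit follows $z^\h$ into $N$ and stays there, and similarly for $C_-^E$. Thus $C_-^E$ and $C_+^E$ are the traces on $\Sigma$ of the branches $\Wu$ and $\Ws$ of the unstable and stable manifolds that accompany $z^\h$. As in \cite{YY19}, these branches are considered only near the heteroclinic orbit, and not after further excursions. The flow is transverse to $\Sigma$. Hence the branches intersect transversely in $H^{-1}(E)$, are quadratically tangent, or are disjoint exactly when the same is true of $C_\pm^E$ in the surface $\Sigma\cap H^{-1}(E)$.

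\subsection{Monodromy and necessary conditions for integrability}\label{sec:2.2}

Following \cite{YY17,YY19}, form a Riemann surface $\Gamma$ from a thin complex neighborhood of the heteroclinic orbit, the local holomorphic stable curve of $p_+$, and the local holomorphic unstable curve of $p_-$. These two curves have coordinates $s=s_\pm$, vanishing at $p_\pm$, in which the flow is $\dot s=v_\pm(s)=\mp\lambda_\pm s+O(s^2)$. There the NVE reads
\begin{equation}\label{eq:nves}
\frac{\dd\eta}{\dd s}=\frac{1}{v_\pm(s)}JS(x(s))\eta .
\end{equation}
For large $\pm t$, consider the loop that runs along the real orbit from $z^\h(0)$ to $z^\h(t)$, goes once counterclockwise around the circle $|s_\pm|=\mathrm{const}$, and returns the same way. Its homotopy class does not depend on $t$. Analytic continuation along it changes $\Psi$ into $\Psi M_\pm$, and this defines the \emph{monodromy matrices} $M_\pm$. Another fundamental matrix would conjugate $M_+$ and $M_-$ simultaneously, which affects no statement below.

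The next result, obtained from \cite{YY17} in \cite[Theorem~2.3]{YY19}, explains the hypotheses of the main theorems. It is not used in the proofs.

\begin{Theorem}\label{thm:int}
If \eqref{eq:sys} is real-meromorphically integrable near the closure of the heteroclinic orbit, then $M_+M_-=M_-M_+$. If in addition $\omega_+/\lambda_+=\omega_-/\lambda_-$, then $M_+$ equals $M_-^{-1}$ or $M_-$.
\end{Theorem}

\section{Main results}\label{sec:3}

The following are Theorems~3.2 and~3.3 of \cite{YY19}, with the periodic orbits labeled by their common energy.

\begin{Theorem}\label{thm:1}
For all sufficiently small $E>0$ the following statements are true.
\begin{enumerate}
\item[(i)] If $\omega_+=\omega_-$ and $M_+M_-\ne M_-M_+$, then $\Wu$ and $\Ws$ intersect transversely in $H^{-1}(E)$.
\item[(ii)] If $\omega_+\ne\omega_-$, then $\Wu$ and $\Ws$ are disjoint, or each of their intersections is transverse in $H^{-1}(E)$ or is a quadratic tangency. In particular, the two manifolds are distinct.
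\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:2}
Let $\omega_+/\lambda_+=\omega_-/\lambda_-$. For all sufficiently small $E>0$ the following statements are true.
\begin{enumerate}
\item[(i)] If $\omega_+=\omega_-$ and $M_+\ne M_-^{-1}$, then $\Wu$ and $\Ws$ intersect transversely in $H^{-1}(E)$.
\item[(ii)] If $\omega_+\ne\omega_-$ and $M_+=M_-^{-1}$, then $\Wu$ and $\Ws$ are disjoint.
\end{enumerate}
\end{Theorem}

We begin the proof by constructing the two quadratic forms. Recall that the Hessian of a $C^2$ function on a manifold at a critical point is a quadratic form on the tangent space, independent of coordinates.

\begin{Lemma}\label{lem:hess}
Near $z^\h(0)$, the sets $W_\pm\cap\Sigma$ are graphs $H=f_\pm(y)$ of $C^2$ functions with $f_\pm(0)=0$ and $\D f_\pm(0)=0$. The matrices $Q_\pm=\D^2f_\pm(0)$ are positive definite, $\Psi(t)$ is bounded on $\Rset$, and
\begin{equation}\label{eq:Q}
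Q_\pm=\lim_{t\to\pm\infty}\Psi(t)^\T S_\pm\Psi(t),\qquad \det Q_\pm=\omega_\pm^2 .
\end{equation}
\end{Lemma}

\begin{proof}
We treat $W_+$; the argument for $W_-$ is the same with $t\le0$. By (W2), the function $H|_{W_+}$ attains its minimum $0$ at $z^\h(t)$ for every $t\ge0$, so these are critical points. The tangent space of $W_+$ at $z^\h(t)$ is therefore the three-dimensional kernel of $\D H(z^\h(t))$, which is spanned by $\dot z^\h(t)$ and the $y$-plane. It follows that $W_+\cap\Sigma$ is a surface tangent to the $y$-plane at $z^\h(0)$, that is, a graph $H=f_+(y)$ as stated.

Let $G(t)$ be the matrix of the Hessian of $H|_{W_+}$ at $z^\h(t)$, restricted to the $y$-plane. Then $G(0)=Q_+$. The flow maps $W_+$ into itself and preserves $H$, so it preserves these Hessians. By \eqref{eq:lin},
\begin{equation}\label{eq:inv}
\Psi(t)^\T G(t)\Psi(t)=Q_+\qquad(t\ge0).
\end{equation}
Near $p_+$, use as a chart of $W_+$ a linear projection onto its tangent space at $p_+$. This projection fixes the $y$-plane, so continuity of second derivatives shows that $G(t)$ tends to the Hessian of $H|_{W_+}$ at $p_+$ on the $y$-plane. Since $\D H(p_+)=0$, this limit is $S_+$.

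Thus $G(t)$ is uniformly positive definite for large $t$. By \eqref{eq:inv}, $Q_+$ is positive definite and $\Psi(t)$ is bounded for $t\ge0$. We may therefore replace $G(t)$ by $S_+$ in \eqref{eq:inv} in the limit $t\to+\infty$. This gives the first formula in \eqref{eq:Q}, and the second follows from $\det\Psi(t)=1$.
\end{proof}

The same matrices determine the monodromy.

\begin{Lemma}\label{lem:mon}
With $a_\pm=2\pi\omega_\pm/\lambda_\pm$, we have
\begin{equation}\label{eq:M}
M_\pm=\exp\Big({\mp}\frac{2\pi\ii}{\lambda_\pm}JQ_\pm\Big)
=(\cosh a_\pm)\,\id\mp\ii\,\frac{\sinh a_\pm}{\omega_\pm}\,JQ_\pm .
\end{equation}
\end{Lemma}

\begin{proof}
Put $c=\mp2\pi\ii/\lambda_\pm$. Let $P(t)$ be the transition matrix of \eqref{eq:nves} once around the circle through $z^\h(t)$, so that $M_\pm=\Psi(t)^{-1}P(t)\Psi(t)$ for all large $\pm t$. With $\theta=\arg s$ as the variable on that circle, the equation is
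\[
\frac{\dd\eta}{\dd\theta}=\frac{\ii s}{v_\pm(s)}JS(x(s))\eta .
\]
As $t\to\pm\infty$ the circle shrinks to $s=0$, and the coefficient tends uniformly to $(c/2\pi)JS_\pm$. Hence $P(t)\to\exp(cJS_\pm)$. Since $\Psi$ is bounded and $\det\Psi=1$, the inverse $\Psi^{-1}$ is bounded too. So \eqref{eq:lin} and \eqref{eq:Q} give
\[
M_\pm=\lim_{t\to\pm\infty}\Psi(t)^{-1}\exp(cJS_\pm)\Psi(t)
=\lim_{t\to\pm\infty}\exp\big(cJ\Psi(t)^\T S_\pm\Psi(t)\big)=\exp(cJQ_\pm).
\]
The second expression in \eqref{eq:M} follows from $(JQ_\pm)^2=-\omega_\pm^2\,\id$.
\end{proof}

They also determine how the curves $C_\pm^E=\{y\mid f_\pm(y)=E\}$ meet.

\begin{Lemma}\label{lem:curves}
Let $Q_+\ne Q_-$, and let $E>0$ be sufficiently small. Then every common point of $C_+^E$ and $C_-^E$ is a transverse crossing or a quadratic tangency. If $Q_+-Q_-$ is indefinite, there are exactly four common points, all transverse. If it is definite, there are none.
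\end{Lemma}

\begin{proof}
Put $y=\sqrt E\,Y$. As $E\to0$, the functions $E^{-1}f_\pm(\sqrt E\,Y)$ tend to $\frac12Y\cdot Q_\pm Y$ in $C^2$ on bounded sets. The rescaled curves remain bounded, because $f_\pm(y)\ge\mathrm{const}\cdot|y|^2$ on the small section $\Sigma$. By the implicit function theorem they are polar graphs $Y=\rho_\pm^E(\theta)e(\theta)$, where $e(\theta)=(\cos\theta,\sin\theta)$, and $(\rho_\pm^E)^{-2}\to\frac12e\cdot Q_\pm e$ in $C^2$. Their common points are the zeros of $\Delta_E=(\rho_+^E)^{-2}-(\rho_-^E)^{-2}$. Simple zeros are transverse crossings, and double zeros are quadratic tangencies. In the $C^2$ norm,
\[
\Delta_E(\theta)\to\Delta_0(\theta)=\tfrac12e(\theta)\cdot(Q_+-Q_-)e(\theta)=A+B\cos(2\theta-\theta_0)
\]
for some constants $A,B,\theta_0$ with $(A,B)\ne(0,0)$. Hence $\Delta_0$, $\Delta_0'$ and $\Delta_0''$ have no common zero. Moreover, $\Delta_0$ has exactly four zeros, all simple, in the indefinite case $|A|<|B|$, and none in the definite case $|A|>|B|$. Each of these properties persists under $C^2$-small perturbations on the circle.
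\end{proof}

We can now deduce the main theorems.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
If $\omega_+\ne\omega_-$, then $Q_+\ne Q_-$ because their determinants differ, and Lemma~\ref{lem:curves} gives part~(ii).

Let $\omega_+=\omega_-$. In a basis that diagonalizes both forms we can write $Q_-=\id$ and $Q_+=\diag(\nu,1/\nu)$ with $\nu>0$, since the determinants agree. Thus
\begin{equation}\label{eq:area}
\omega_+=\omega_-\ \text{ and }\ Q_+\ne Q_-\quad\Longrightarrow\quad Q_+-Q_-\ \text{is indefinite}.
\end{equation}
(Two distinct concentric ellipses of equal area must cross.) If $Q_+=Q_-$, then $M_\pm$ commute by \eqref{eq:M}. So part~(i) follows from \eqref{eq:area} and Lemma~\ref{lem:curves}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Here $a_+=a_->0$, so \eqref{eq:M} shows that
\[
M_+=M_-^{-1}\quad\Longleftrightarrow\quad Q_+/\omega_+=Q_-/\omega_- .
\]
In case~(i) we get $Q_+\ne Q_-$, so that $Q_+-Q_-$ is indefinite by \eqref{eq:area}. In case~(ii), $Q_+-Q_-=(\omega_+/\omega_--1)Q_-$ is definite. Lemma~\ref{lem:curves} gives both conclusions.
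\end{proof}

\begin{Remark}\label{rmk:tr}\quad
\begin{enumerate}
\item[(i)] Under (A4) the alternative $M_+=M_-$ of Theorem~\ref{thm:int} never occurs: by \eqref{eq:M} it would make $Q_+$ a negative multiple of $Q_-$.
\item[(ii)] The monodromy decides between crossing and disjointness for arbitrary $\omega_\pm$ and $\lambda_\pm$, apart from the borderline case $\det(Q_+-Q_-)=0$. Indeed, $\det X=-\frac12\tr X^2$ for a traceless $2\times2$ matrix $X$, so $\det(Q_+-Q_-)=\omega_+^2+\omega_-^2+\tr(JQ_+JQ_-)$. Computing the last term from \eqref{eq:M}, we find
\begin{equation}\label{eq:tr}
\det(Q_+-Q_-)=(\omega_+-\omega_-)^2-\omega_+\omega_-\,\frac{2\cosh(a_+-a_-)-\tr(M_+M_-)}{\sinh a_+\sinh a_-}.
\end{equation}
By Lemma~\ref{lem:curves}, there are four transverse heteroclinic orbits near $z^\h$ if this number is negative, and none if it is positive.
\end{enumerate}
\end{Remark}

\section{Example}\label{sec:4}

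As an application of \eqref{eq:tr}, we take the Hamiltonian of \cite[Section~4]{YY19},
\[
H=\tfrac12(x_2^2+y_2^2)+\tfrac12(x_1^2+\omega^2y_1^2)-\tfrac14(x_1^4+y_1^4)-\tfrac12\beta_1x_1y_1^2-\tfrac12\beta_2x_1^2y_1^2,
\]
with $\omega^2-\beta_2>|\beta_1|$. The saddle-centers $x_\pm=(\pm1,0)$ have energy $\frac14$, and $\lambda_\pm=\sqrt2$, $\omega_\pm^2=\omega^2\mp\beta_1-\beta_2$. They are joined in both directions by the orbits $x_1=\pm\tanh(t/\sqrt2)$, and (A1)--(A4) hold for each orbit. Define
\[
K=2\omega_+\omega_-\,\frac{\cosh\big(\sqrt2\pi(\omega_+-\omega_-)\big)+\cos\big(\pi\sqrt{1+8\beta_2}\big)}{\sinh(\sqrt2\pi\omega_+)\sinh(\sqrt2\pi\omega_-)}-(\omega_+-\omega_-)^2 .
\]

\begin{Proposition}
Consider the periodic orbits near $p_\pm$ at an energy slightly above $\frac14$. If $K>0$, they are joined by four transverse heteroclinic orbits near each of the two connections, and so they lie on a heteroclinic cycle. If $K<0$, the branches of their stable and unstable manifolds along each connection are disjoint.
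\end{Proposition}

\begin{proof}
In the variable $u=\tanh(t/\sqrt2)$, the NVE along the orbit $x_1=u$ is
\[
(1-u^2)\frac{\dd}{\dd u}\Big((1-u^2)\frac{\dd\eta_1}{\dd u}\Big)+2(\omega^2-\beta_1u-\beta_2u^2)\eta_1=0 .
\]
Its only singular points are the regular ones at $u=\pm1$ and $u=\infty$. Hence $M_+M_-$ is conjugate to the monodromy along a large circle. The indicial equation for $\eta_1\sim u^k$ at infinity is $k(k+1)=2\beta_2$. So the eigenvalues of $M_+M_-$ are $\mathrm e^{2\pi\ii k}$ with $k=\frac12(-1\pm\sqrt{1+8\beta_2})$, and
\[
\tr(M_+M_-)=-2\cos\big(\pi\sqrt{1+8\beta_2}\big).
\]
Formula \eqref{eq:tr} now gives $\det(Q_+-Q_-)=-K$. For the other connection $\omega_+$ and $\omega_-$ are interchanged, which leaves $K$ unchanged. Lemma~\ref{lem:curves} completes the proof.
\end{proof}

For $\beta_1=0$ we have $K>0$ unless $\beta_2=\frac12n(n-1)$ for some positive integer $n$, in agreement with \cite{YY19}. For $\omega=\beta_2=2$, the function $K$ changes sign at $\beta_1\approx1.47\times10^{-2}$. This matches the value $1.5\times10^{-2}$ found there numerically from the connection coefficients of the hypergeometric equation.

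\end{document}
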